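\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\MeV}{\,{\rm MeV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\cm}{\,{\rm cm}}
\newcommand{\Hub}{\mathcal{H}}
\newcommand{\ent}{\mathfrak{s}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Saturated super-cool Dark Matter}\\[1cm]
{\large\bf Abstract}
\end{center}
\begin{quote}
Super-cooling that ends at the QCD scale can dilute TeV-scale Dark Matter to its
observed density. In weakly coupled models this has required Dark Matter couplings of
order $10^{-4}$, because otherwise Dark Matter is produced again after reheating.
We extend the mechanism to couplings of order one, for Dark Matter with a conserved
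number and a large primordial asymmetry. Its Fermi sea holds the dilaton in the false
vacuum and releases it at a fixed number density. The relic abundance therefore
saturates: it becomes independent of the primordial asymmetry, of the annihilation
cross section and of the number of pairs created in the phase transition. We compute
it in closed form. A dimension-less model realises the mechanism with a mass of about
$1.3\TeV$, a reheating temperature of about $190\GeV$ and a direct detection cross
section below the LZ bound.
\end{quote}

\section{Introduction}

A Dark Matter (DM) particle of mass $M$ has the observed abundance if the ratio of
its number density $n$ to the entropy density $\ent$ is
\beq\label{eq:obs}
Y\equiv\frac{n}{\ent}=\frac{0.436\eV}{M}\,\frac{\Omega_{\rm DM}h^2}{0.12}.
\eeq
Hambye, Strumia and Teresi~\cite{HST} showed that this small number can result from
super-cooling. If all masses come from the vacuum expectation value of a dilaton $s$,
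the Universe can stay at $s=0$ and inflate until quark condensates destabilise the
origin~\cite{Witten}. A thermal population of DM is then diluted to the value in
eq.~\eqref{eq:obs} for $M\approx 500\GeV$.

The diluted population is easily overwhelmed. In the ${\rm SU}(2)_X$ model
of~\cite{HST} the Universe reheats to about $M/8.5$, and scatterings produce too much
DM unless $g_X\lesssim 2\times10^{-4}$. A second solution, with larger couplings and
$M\gtrsim300\TeV$, was strongly constrained in~\cite{KKS}. In the later models
of~\cite{WX,XZ} the diluted population is negligible, and the abundance comes from
freeze-in, with exponential sensitivity to the reheating temperature. Bubble
collisions and the thermalisation of their products are further sources of
DM~\cite{walls}. Confining theories, which we do not consider, were studied
in~\cite{BGSS}.

A conserved DM number is insensitive to all these processes, since they create pairs,
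and pairs can annihilate away~\cite{ADM}. But diluting an asymmetry by a given
factor, as in~\cite{dilute}, predicts nothing: the result is proportional to the
unknown primordial asymmetry $Y_0$.

Our main result is that this proportionality fails in dimension-less theories. DM
gets its mass from $s$, so a dense gas of DM pushes $s$ towards the origin. For large
$Y_0$ this is the force that sustains super-cooling. A larger asymmetry then makes
inflation last longer, by just the amount that compensates for it. For Dirac DM we
find
\beq\label{eq:main}
\Omega_{\rm DM}h^2=0.12\;F(Y_0)\,\frac{(1+\delta L)^{3/2}}{b^{3/4}}
\left(\frac{h_Q}{100\MeV}\right)^3\left(\frac{0.79\TeV}{M}\right)^5,
\qquad F=1+{\cal O}(Y_0^{-2}).
\eeq
Here $h_Q$ is the Higgs expectation value induced by QCD, $b$ is a function of mass
ratios, and $\delta L$ describes the running of the Higgs--dilaton coupling. In our
model the predicted mass changes by about $20\%$ between $Y_0\approx0.02$ and
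$Y_0=\infty$. Eq.~\eqref{eq:main} holds even if DM returns to thermal equilibrium
after reheating. The price is an initial condition: an asymmetry of at least a few
per cent replaces the thermal population assumed in~\cite{HST}.

Some of the ingredients are known. Finite density can control vacuum
stability~\cite{Balkin}. The closest setting to ours is that of Cho and
Choi~\cite{CC}, who consider an Affleck--Dine asymmetry in a classically conformal
dark sector and include finite-density corrections to thermal nucleation. The running
portal is taken from multi-phase criticality~\cite{MPC}, and its role in direct
detection and in the QCD trigger is discussed in~\cite{KKPR}. To our knowledge the
saturation of the abundance, eq.~\eqref{eq:main} and its realisation are new.

Section~\ref{general} derives eq.~\eqref{eq:main}. Section~\ref{model} gives a model
and checks the assumptions of the derivation. Section~\ref{summary} summarises the
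results and their limits.

\section{General mechanism}\label{general}

Let $\langle s\rangle=w\gg v=246\GeV$ and $x=s^2/w^2$. The particles beyond the
Standard Model (SM) have $g_i$ states and squared masses $m_i^2=M_i^2x+\kappa_ih^2$,
where $h$ is the Higgs field. One of them is DM: a Dirac fermion $\chi$, neutral
under all gauge groups, with $m^2=M^2x$ and a conserved number. Expanding the
one-loop potential~\cite{CW} in $\kappa_ih^2$ gives
\beq\label{eq:V}
V=V_\Lambda\,(1-x^2+2x^2\ln x)+\frac{\lambda_H}{4}h^4
-\frac{M_h^2}{4}\,h^2x\,(1-\delta\ln x),
\eeq
where $M_h=125\GeV$ and, with upper signs for bosons,
\beq\label{eq:defs}
V_\Lambda=\frac{b\,M^4}{128\pi^2},\qquad
b=\sum_i\pm g_i\frac{M_i^4}{M^4},\qquad
\delta=\sum_i\pm\frac{g_i\kappa_iM_i^2}{8\pi^2M_h^2}.
\eeq
We neglect corrections of relative order $M_h^2v^2/V_\Lambda$. The dilaton mass is
then $M_s=4\sqrt{V_\Lambda}/w$. The analysis of~\cite{HST} corresponds to $\delta=0$.
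A value $\delta\sim1$ means that $M_h^2$ is comparable to its finite loop correction.

\subsection{Super-cooling}

Near $s=0$, DM at temperature $T$ and chemical potential $\mu$ has pressure
\beq\label{eq:P}
P=\frac{\mu^4}{12\pi^2}+\frac{\mu^2T^2}{6}+\frac{7\pi^2T^4}{180}
-\frac{M^2x}{4\pi^2}\left(\mu^2+\frac{\pi^2T^2}{3}\right)+\cdots,
\eeq
and adds $-P$ to the potential. We take the other chemical potentials to be
negligible. At $s=0$ the net DM density and the total entropy density are
\beq\label{eq:ns}
n=\frac{\mu(\mu^2+\pi^2T^2)}{3\pi^2},\qquad
\ent=\frac{\mu^2T}{3}+\frac{2\pi^2}{45}\,g\,T^3 .
\eeq
Here $g\ge10.75$, as it includes $\chi$, photons and neutrinos. The ratio
$Y_0=n/\ent$ is conserved by adiabatic expansion. We define it after any entropy
release at the QCD transition. Once $V_\Lambda$ dominates, the Universe inflates with
Hubble rate $\Hub=(8\pi V_\Lambda/3)^{1/2}/M_{\rm Pl}$.

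Below $T_{\rm cr}\approx85\MeV$ the six massless quarks condense and induce
$2\langle|H|^2\rangle=h_Q^2$~\cite{Witten}. As in~\cite{HST} we use $h_Q=100\MeV$,
which is uncertain by a factor of order one. Near the origin the logarithm in the
last term of eq.~\eqref{eq:V} is cut off by the QCD scale, so that
$-\ln x\to L\sim\ln(M_i^2/\Lambda_{\rm QCD}^2)$. Adding this term to
eq.~\eqref{eq:P}, the curvature of the potential at $s=0$ is
\beq\label{eq:curv}
m_s^2=\frac{M^2}{2\pi^2w^2}\left(\mu^2+\zeta\pi^2T^2-\mu_*^2\right),\qquad
\mu_*=\pi\sqrt{1+\delta L}\;\frac{M_hh_Q}{M}.
\eeq
The coefficient $\zeta>0$ collects all thermal effects. DM contributes $1/3$, and
each massless bosonic state contributes $M_i^2/6M^2$. Masses of order $T$ and the
temperature dependence of the condensate modify $\zeta$, but its value will drop out
at large $Y_0$.

\subsection{End of super-cooling}\label{end}

Super-cooling ends when $m_s^2$ changes sign. We assume that this happens below
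$T_{\rm cr}$, that tunnelling is negligible before, and that $s$ rolls promptly
afterwards. These assumptions are checked in section~\ref{endmodel}.

Let $t=\pi T/\mu$ at that moment. Eq.~\eqref{eq:curv} gives
$\mu=\mu_*/\sqrt{1+\zeta t^2}$, and eq.~\eqref{eq:ns} becomes
\beq\label{eq:F}
n_{\rm end}=F\,n_*,\qquad
F=\frac{1+t^2}{(1+\zeta t^2)^{3/2}},\qquad
Y_0=\frac{1+t^2}{\pi t\,(1+2gt^2/15)},
\eeq
where
\beq\label{eq:nstar}
n_*=\frac{\mu_*^3}{3\pi^2}
=\frac{\pi}{3}\,(1+\delta L)^{3/2}\left(\frac{M_hh_Q}{M}\right)^3 .
\eeq
Eq.~\eqref{eq:F} defines $F(Y_0)$ parametrically.

For small $Y_0$ one has $t\gg1$ and $n_{\rm end}=Y_0\,\ent(T_{\rm end})$, with
$T_{\rm end}=\mu_*/(\pi\sqrt\zeta)$. This is the dilution law of~\cite{HST}, with
$Y_0$ in place of the equilibrium abundance.

For large $Y_0$ the density saturates. Since $g>15/2$, the last relation in
eq.~\eqref{eq:F} implies $t\le1/(\pi Y_0)$. The second relation implies
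$1-\frac32\zeta t^2\le F\le1+t^2$. Therefore
\beq\label{eq:sat}
-\frac{3\zeta}{2\pi^2Y_0^2}\;\le\;\frac{n_{\rm end}}{n_*}-1\;\le\;\frac{1}{\pi^2Y_0^2}.
\eeq
The limiting density $n_*$ depends neither on $Y_0$ nor on $w$. Its existence does
not rely on the free-gas approximation. At zero entropy per particle the state of the
medium is fixed by $n$ alone, so $m_s^2=0$ is an equation for $n$. Interactions shift
its solution by an amount independent of $Y_0$.

The same happens for a complex scalar with potential
$M^2x|\phi|^2+\lambda_\phi|\phi|^4$. Its condensate has
$P=(\mu^2-M^2x)^2/4\lambda_\phi$, and the steps above give eq.~\eqref{eq:nstar} with
$\pi/3$ replaced by $\sqrt{\lambda_\phi/8}$.

\subsection{Reheating}\label{reh}

The fall of $s$ to the true vacuum is inhomogeneous and far from
equilibrium~\cite{SS}. We do not need to follow it, because it conserves DM number.
We only need the final entropy, the number of surviving pairs, and the absence of
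bound lumps of DM.

\paragraph{Entropy.}
After the transition the energy density $\rho$ starts at $V_\Lambda$ and obeys
$d(\rho a^4)/d\ln a=a^4(\rho-3p)$, where $a$ is the scale factor and $p$ the
pressure. A dilaton of energy $E$ and width $\Gamma_s$ contributes $M_s^2/E$ to the
volume integral of $\rho-3p$, and lives for a time $E/(M_s\Gamma_s)$. Its net effect
is an energy $\Hub M_s/\Gamma_s\le E\,\Hub/\Gamma_s$. For $\Gamma_s\gg\Hub$ the
ratio $n/\rho^{3/4}$ is thus conserved until thermalisation, whatever the boost of
the dilatons. The final asymmetry is
\beq\label{eq:Y}
Y=\frac{n_{\rm end}}{\ent_{\rm RH}},\qquad
\ent_{\rm RH}=\frac{4V_\Lambda}{3T_{\rm RH}},\qquad
T_{\rm RH}=\left(\frac{30V_\Lambda}{\pi^2g_*}\right)^{1/4}.
\eeq

\paragraph{Pairs.}
Once the plasma is homogeneous and in kinetic equilibrium, the abundance $\bar Y$ of
anti-particles obeys~\cite{ADM}
\beq\label{eq:Boltz}
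\frac{d\bar Y}{dz}=-\frac{\lambda}{z^2}\left[\bar Y(\bar Y+Y)-Y_{\rm eq}^2\right],
\qquad z=\frac MT,\qquad
\lambda=\sqrt{\frac{\pi g_*}{45}}\,M_{\rm Pl}M\langle\sigma v\rangle,
\eeq
with $Y_{\rm eq}=45z^2K_2(z)/(2\pi^4g_*)$. The initial value of $\bar Y$ is unknown,
so we use a bound that does not depend on it. Choose $z_1$ beyond which
$Y_{\rm eq}$ decreases, and define
\beq
I(z)=Y\int_{z_1}^z\frac{\lambda\,dz'}{z'^2},\qquad
u(z)=\frac{Y}{e^{I(z)}-1},\qquad c=\frac{Y_{\rm eq}^2(z_1)}{Y}.
\eeq
Then $u'=-\lambda u(u+Y)/z^2$, and $u$ diverges at $z_1$. Moreover
\[
(u+c)(u+c+Y)-Y_{\rm eq}^2\;\ge\;u(u+Y)+cY-Y_{\rm eq}^2\;\ge\;u(u+Y).
\]
So $u+c$ is a super-solution of eq.~\eqref{eq:Boltz} that starts above every
solution, and
\beq\label{eq:pairs}
\frac{\bar Y(\infty)}{Y}\le\frac{1}{e^{I(\infty)}-1}+\frac{Y_{\rm eq}^2(z_1)}{Y^2}.
\eeq
This holds however many pairs were made before $z_1$ by the rolling field, by bubble
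walls or by the plasma. The couplings now only have to exceed a minimum, while
in~\cite{HST} they had to stay below a maximum.

\paragraph{Lumps.}
An asymmetry could remain trapped in remnants of the false vacuum, known as Fermi
balls~\cite{HJX}. In the Thomas--Fermi approximation, a lump with energy $E$ and DM
number $N$ satisfies
\beq
E-MN\ge\int d^3r\,\left[V_\Lambda(1-x^2+2x^2\ln x)-P_M(x)\right].
\eeq
We dropped the gradient energy and minimised over the local density. This gives the
zero-temperature pressure $P_M$ at $\mu=M$, which vanishes for $x\ge1$. For $x<1$ the
Fermi momentum is $k_F=M\sqrt{1-x}$, and
\beq
P_M=\int_0^{k_F}\frac{k^4\,dk}{3\pi^2\sqrt{k^2+M^2x}}\le\frac{M^4(1-x)^2}{12\pi^2}.
\eeq
On the other hand
$1-x^2+2x^2\ln x=(1-x)^2+2x(1-x+x\ln x)\ge(1-x)^2$. Hence no lump is bound if
$V_\Lambda\ge M^4/12\pi^2$, that is if
\beq\label{eq:ball}
b\ge 32/3 .
\eeq

\subsection{The dark matter abundance}

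For $g_*=110$, eq.~\eqref{eq:Y} gives $\ent_{\rm RH}=0.0154\,b^{3/4}M^3$. Inserting
eqs.~\eqref{eq:F} and~\eqref{eq:nstar},
\beq
MY=68\,F\,\frac{(1+\delta L)^{3/2}}{b^{3/4}}\,\frac{M_h^3h_Q^3}{M^5}.
\eeq
Comparison with eq.~\eqref{eq:obs} gives eq.~\eqref{eq:main}. The observed abundance
is obtained for
\beq\label{eq:M}
M=0.79\TeV\times F^{1/5}\,\frac{(1+\delta L)^{3/10}}{b^{3/20}}
\left(\frac{h_Q}{100\MeV}\right)^{3/5}.
\eeq
Table~\ref{tab} shows how little the mass depends on $Y_0$.

\begin{table}[t]
\centering
\begin{tabular}{c|ccccc}
$t$ & 2 & 1 & 0.5 & 0.2 & 0\\ \hline
$Y_0$ & 0.024 & 0.071 & 0.27 & 1.25 & $\infty$\\
$F$ & 0.36 & 0.61 & 0.84 & 0.97 & 1\\
$F^{1/5}$ & 0.81 & 0.91 & 0.97 & 0.99 & 1
\end{tabular}
\caption{\em Eq.~\eqref{eq:F} for the representative values $g=60$ and $\zeta=1.2$.
The last row is the DM mass in units of its saturated value.\label{tab}}
\end{table}

The same parameters fix direct detection. DM couples to $s$ with strength $M/w$. A
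nucleon of mass $m_n$ couples to $h$ with strength $fm_n/v$, where $f\approx0.295$.
Eq.~\eqref{eq:V} gives the mixing term $\partial_s\partial_hV=-(1-\delta)M_h^2v/w$.
The determinant of the mass matrix is $16V_\Lambda M_h^2/w^2$. At zero momentum
transfer the four-fermion coupling is thus $G=(1-\delta)fm_nM/16V_\Lambda$, and
\beq\label{eq:SI}
\sigma_{\rm SI}=\frac{G^2m_n^2}{\pi}
=\frac{64\pi^3f^2m_n^4}{b^2M^6}(1-\delta)^2
=5.2\times10^{-44}\cm^2\,\frac{(1-\delta)^2}{b^2}\left(\frac{\rm TeV}{M}\right)^6 .
\eeq
For $b=9$ and $\delta=0$ this agrees with~\cite{HST}. The factor $1-\delta$ agrees
with~\cite{KKPR}, where $\delta=-1/\ln R$. The abundance contains $\delta L$, while
the cross section contains only $\delta$. As a result $\delta\sim1$ more than doubles
the DM mass, and lowers $\sigma_{\rm SI}$ by two orders of magnitude even without
help from the factor $(1-\delta)^2$.

\subsection{The primordial asymmetry and the baryon asymmetry}

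We treat $Y_0$ as an initial condition. Large values are typical of the Affleck--Dine
mechanism~\cite{AD}. For example, let a fully asymmetric condensate of mass $m_\Phi$
dominate the Universe and decay into $\chi\chi$, reheating it to $T\ll m_\Phi$. Then
$Y_0\approx3T/2m_\Phi$, which exceeds $0.02$ for $T\gtrsim m_\Phi/75$. Much larger
values arise when the condensate evaporates into degenerate fermions~\cite{DU}.

Fluctuations in $Y_0$ mostly change the duration of super-cooling. The DM
isocurvature that they leave is reduced by the factor
$d\ln F/d\ln Y_0={\cal O}(Y_0^{-2})$.

As in~\cite{HST}, the baryon asymmetry has to be generated after super-cooling. We
do not compute it. Eqs.~\eqref{eq:Y} and~\eqref{eq:ball} imply $T_{\rm RH}\ge M/8.1$.
For $M\gtrsim1.1\TeV$ the Universe therefore reheats above the sphaleron decoupling
temperature of $132\GeV$, as leptogenesis requires.

\section{Model with two singlet scalars}\label{model}

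We add to the SM a real scalar $s$, a real pseudo-scalar $A$, the DM fermion $\chi$
and three Majorana neutrinos $N_i$. DM number is exact. The singlet sector conserves
CP, up to the small see-saw couplings $Y_NNLH$. Its interactions are
\begin{align}
-{\cal L}_{\rm Yuk}&=\bar\chi\,(y_\chi s+iy\gamma_5A)\,\chi
+\frac12\sum_{i=1}^3\bar N_i\,(y_Ns+iy\gamma_5A)\,N_i,\\
V&=\lambda_H|H|^4+\frac{\lambda_S}{4}s^4+\frac{\lambda_A}{4}A^4
-\frac{\lambda_{HS}}{2}|H|^2s^2+\frac{\lambda_{HA}}{2}|H|^2A^2
+\frac{\lambda_{SA}}{4}s^2A^2 .
\end{align}
We take a common coupling $y$ for simplicity. The masses are $M=y_\chi w$,
$M_N=y_Nw$ and $M_A^2=\lambda_{SA}w^2/2$. The field $A$ drives symmetry breaking,
makes the portal run and mediates DM annihilations. For $M_N\ll M$,
\beq
b=\frac{M_A^4}{M^4}-4,\qquad
\delta=\frac{\lambda_{HA}M_A^2}{16\pi^2M_h^2},\qquad
\zeta\approx\frac13+\frac{M_A^2}{6M^2}.
\eeq
We will use the benchmark
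\beq\label{eq:bench}
\frac{M_A}{M}=2.3,\quad \delta=1.5,\quad y=0.7,\quad\lambda_A=0.4,\quad
w=30\TeV,\quad M_N=200\GeV .
\eeq
It has $\zeta\approx1.2$ and $b=24$, which satisfies eq.~\eqref{eq:ball}. With $F=1$
and $L=15$, justified below, eq.~\eqref{eq:M} gives
\beq\label{eq:values}
\begin{gathered}
M=1.26\TeV,\qquad M_A=2.9\TeV,\qquad M_s=29\GeV,\qquad\lambda_{HA}=0.44,\\
V_\Lambda=4.8\times10^{10}\GeV^4,\qquad \Hub=5.2\times10^{-14}\GeV,\qquad
\mu_*=151\MeV .
\end{gathered}
\eeq

\subsection{Super-cooling}

To leading order in the small couplings of $s$, the one-loop beta functions
$\beta_X=(4\pi)^2dX/d\ln\bar\mu$ are
\beq
\begin{aligned}
\beta_{\lambda_{HS}}&=\gamma_H\lambda_{HS}-\lambda_{HA}\lambda_{SA},\\
\beta_{\lambda_{HA}}&=(\gamma_H+\gamma_A+4\lambda_{HA})\lambda_{HA},\\
\beta_{\lambda_{SA}}&=\gamma_A\lambda_{SA}-4\lambda_{HS}\lambda_{HA}
-8y^2(2y_\chi^2+3y_N^2),\\
\beta_{\lambda_A}&=18\lambda_A^2+20y^2\lambda_A-20y^4+2\lambda_{HA}^2,
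\qquad\beta_y=8y^3,
\end{aligned}
\eeq
with $\gamma_H=12\lambda_H+6y_t^2-\frac92g_2^2-\frac32g_Y^2$ and
$\gamma_A=6\lambda_A+10y^2$. The Landau pole of $y$ lies at
$M_Ae^{\pi^2/y^2}\sim10^{12}\GeV$.

The terms with $\gamma_H$ are the anomalous dimension of $|H|^2$. We absorb them by
normalising this operator, and hence $h_Q$, at the scale $M_A$. Let
$(4\pi)^2d\ln Z/d\ln\bar\mu=\gamma_H$ with $Z(M_A)=1$, and let
$R=\lambda_{HA}\lambda_{SA}/Z$. Integrating the first beta function gives
$\lambda_{HS}/Z=(1+\delta L)M_h^2/w^2$ at the QCD scale, with
\beq
L=2\int_0^{\tau}d\tau'\,\frac{R(M_Ae^{-\tau'})}{R(M_A)},\qquad
\tau=\ln\frac{M_A}{100\MeV}=10.3 .
\eeq
For the benchmark, $y$, $\lambda_A$ and $\lambda_{HA}$ do not exceed their values at
$M_A$ in this range. So
\beq
0<\frac{d\ln R}{d\ln\bar\mu}\le\frac{2\gamma_A+4\lambda_{HA}}{(4\pi)^2}
\le\bar\gamma=0.104,\qquad
12<\frac{2(1-e^{-\bar\gamma\tau})}{\bar\gamma}\le L\le2\tau<21 .
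\eeq
Relative to $L=15$, this range changes $M$ by $-6\%$ to $+10\%$, less than the
uncertainty from $h_Q$.

By power counting, interactions correct the DM term in eq.~\eqref{eq:curv} at
relative order $y^2M_A^2/(4\pi M)^2\approx2\%$, times a modest logarithm. The sea
shifts the Higgs squared mass by about $\lambda_{HA}y^2\mu_*^2/32\pi^4\sim1\MeV^2$,
which leaves the QCD vacuum unaffected.

\subsection{End of super-cooling}\label{endmodel}

Eq.~\eqref{eq:curv} vanishes at $T\le\mu_*/(\pi\sqrt\zeta)\approx45\MeV$, below
$T_{\rm cr}$ as assumed. We write
\beq
m_s^2=m_0^2\,\epsilon,\qquad m_0=\frac{M\mu_*}{\sqrt2\pi w}=1.4\MeV,\qquad
\epsilon=\frac{\mu^2+\zeta\pi^2T^2}{\mu_*^2}-1 .
\eeq
Near $\epsilon=0$ one has $\dot\epsilon\approx-2\Hub$, and a transition at
$\epsilon\neq0$ changes $n_{\rm end}$ by a fraction $3\epsilon/2$. The following
semi-classical estimates show that this is negligible.

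\paragraph{Tunnelling.}
At small $x$ the fermions contribute positively to $\partial_x^2V$, and the
contribution of the Higgs is negligible. The negative contribution of $A$ is bounded
by its vacuum part plus its Matsubara zero mode:
\beq
-\partial_x^2V\le\frac{M_A^4}{32\pi^2}
\left(\ln\frac{M_A^2}{m_A^2}+\frac{2\pi T}{m_A}\right).
\eeq
Here $m_A\gtrsim25\MeV$ is the mass of $A$ at $s=0$, due to $h_Q$ and to the medium.
The bracket is below $45$ for $T\le T_{\rm cr}$. Integrating twice,
\beq
V(s)-V(0)\ge\frac{m_s^2}{2}s^2-\frac{\bar\lambda}{4}s^4,\qquad
\bar\lambda=0.3\,\frac{M_A^4}{w^4}=2.6\times10^{-5}.
\eeq
Raising a potential at fixed false vacuum raises its bounce action, as follows from
the variational principle of~\cite{CGM}. The known actions for the
quartic potential~\cite{Witten,Linde} then give
\beq
S_4\ge\frac{8\pi^2}{3\bar\lambda}\approx10^6,\qquad
\frac{S_3}{T}\ge\frac{18.9\,m_s}{\bar\lambda T}\ge1.2\times10^4\sqrt\epsilon .
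\eeq
Nucleation needs $S_3/T\lesssim4\ln(T/\Hub)<120$, and so $\epsilon\lesssim10^{-4}$.
Above $T_{\rm cr}$ one has $m_s/T\gtrsim M/(\sqrt6w)$ and $S_3/T\gtrsim10^4$.

\paragraph{Rolling.}
For $x\ll1$ the logarithm from $A$ exceeds that from the fermions, by a factor of
about $M_A^4/4M^4=7$. So $\partial_x^2V<0$, and no barrier is left once $\epsilon<0$.
To overestimate the delay, we give $s$ a friction coefficient $\eta$ as large as
$\mu_*$. The field then grows as $\dot s/s=m_0^2|\epsilon|/\eta$, and is amplified by
$e^{\cal N}$ when
\beq
|\epsilon|=\frac{2\sqrt{{\cal N}\eta\Hub}}{m_0}\lesssim10^{-3}
\qquad\hbox{for }{\cal N}\le40 .
\eeq
Both effects change $n_{\rm end}$ at the per-mille level or less.

\subsection{Reheating}

The dilaton mixes with the Higgs by an angle
$|\theta|\approx|1-\delta|v/w\approx4\times10^{-3}$. A SM Higgs of mass $29\GeV$
would have a width of about $0.6\MeV$, mostly into $b\bar b$. Hence
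$\Gamma_s\approx10^{-8}\GeV\approx2\times10^5\,\Hub$, and eq.~\eqref{eq:Y} applies
with
\beq
T_{\rm RH}=190\GeV=M/6.6 .
\eeq
Time dilation does not postpone thermalisation. A bubble of initial size $1/m_s$
grows for at most a time $\epsilon/2\Hub$, and reaches a boost of order
$m_0\epsilon^{3/2}/2\Hub\lesssim10^4\ll\Gamma_s/\Hub$.

As in other dimension-less models with a real dilaton, the vacua $s=\pm w$ are
related by an accidental symmetry. The domain walls have tension below
$2w\sqrt{2V_\Lambda}\approx2\times10^{10}\GeV^3$. We assume that they are removed by
a Planck-suppressed operator $s^5/M_{\rm Pl}$~\cite{RS}. It gives a bias of
$2\times10^3\GeV^4$, so the walls collapse within about $10^{-6}/\Hub$. This operator
is negligible near $s=0$.

\subsection{The dark matter abundance}

DM returns to equilibrium after reheating, and the pairs annihilate through
$\chi\bar\chi\to A^*\to N_iN_i$. At threshold
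\beq
\sigma v=\frac{3y^4}{4\pi}\,
\frac{M^2\sqrt{1-M_N^2/M^2}}{(M_A^2-4M^2)^2+M_A^2\Gamma_A^2}
=2.1\times10^{-8}\GeV^{-2},
\eeq
where $\Gamma_A=y^2M_A\big(3+2\sqrt{1-4M^2/M_A^2}\,\big)/16\pi=0.039M_A$. Thermal
motion brings the pairs closer to the pole and increases the rate. The $N_i$ are kept
in equilibrium by their decays: for see-saw couplings corresponding to
$m_\nu\gtrsim0.01\eV$, their widths
$m_\nu M_N^2/4\pi v^2\gtrsim5\times10^{-13}\GeV$ exceed the expansion rate.

We apply eq.~\eqref{eq:pairs} with $z_1=32$, and keep only the range $z<250$, where
$g_*\ge75$. With $\sigma v\ge2\times10^{-8}\GeV^{-2}$ and $Y=3.5\times10^{-13}$,
\beq
I(\infty)\ge6.6,\qquad Y_{\rm eq}(32)\le10^{-14},\qquad
\frac{\bar Y(\infty)}{Y}\le2.3\times10^{-3}.
\eeq
The total abundance $Y+2\bar Y$ therefore equals the super-cool value within $0.5\%$.
The scarcity of anti-particles also suppresses indirect detection signals.

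Eq.~\eqref{eq:SI} gives
\beq
\sigma_{\rm SI}\approx6\times10^{-48}\cm^2 .
\eeq
The LZ bound at large mass is approximately
$3\times10^{-47}\cm^2\,(M/{\rm TeV})$~\cite{LZ}, six times larger. Loops of $A$ shift
$1-\delta$ by at most about $y^2\delta/16\pi^2<1\%$.

Agreement with LZ does not require tuning $\delta$. For $b=24$, $L=15$ and $F=1$,
eqs.~\eqref{eq:M} and~\eqref{eq:SI} turn the bound into
\beq
|1-\delta|<0.047\,(1+15\delta)^{21/20}\left(\frac{h_Q}{100\MeV}\right)^{21/10}.
\eeq
For $h_Q=100\MeV$ this holds throughout $0.6\le\delta\le5$, where $M$ ranges from
$1.0$ to $1.8\TeV$. For $h_Q=50\MeV$ the range narrows to
$0.85\lesssim\delta\lesssim1.2$. Close to $\delta=1$ the mixing vanishes, and prompt
reheating needs another channel, such as $s\to hh$ for a heavier dilaton.

\section{Summary}\label{summary}

If DM has a conserved number and a large asymmetry, its own density decides when
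super-cooling ends. The density at that moment tends to the value in
eq.~\eqref{eq:nstar}, with corrections bounded by eq.~\eqref{eq:sat}. Pairs produced
later are bounded by eq.~\eqref{eq:pairs}, independently of how they were made. The
resulting abundance, eq.~\eqref{eq:main}, keeps the connection found in~\cite{HST}
between the QCD scale and TeV-scale DM. It no longer needs feeble couplings, or a
reheating temperature below that of DM decoupling.

In the model of section~\ref{model}, super-cooling accounts for more than $99\%$ of
DM with a coupling of $0.7$, to be compared with about $10^{-4}$ in the QCD-triggered
solutions of~\cite{HST}. The benchmark has $M\approx1.3\TeV$, reheats above sphaleron
decoupling and satisfies the LZ bound.

Three things remain outside our calculation. The primordial DM asymmetry must be
supplied by earlier dynamics, although its value hardly matters once it exceeds a few
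per cent. The baryon asymmetry needs a separate source. Finally $h_Q$ is only
estimated, and the DM mass scales as $h_Q^{3/5}$. In the saturated limit $h_Q$ is a
zero-temperature property of six-flavour QCD coupled to the Higgs, so the prediction
can be sharpened without knowing the dynamics of the QCD transition.

\end{document}
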